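\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{palatino}
\usepackage{hyperref}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Res}{\operatorname*{Res}}

\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title[The integral PBW theorem for Yangians]{A short proof of the integral PBW theorem for Yangians of classical type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chang, Hu and Hu proved that the $\mathbb Z[1/2]$-algebra generated by
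the divided powers of the Drinfeld generators $e_{i,r}$, $f_{i,r}$ of a
Yangian of classical type has a triangular decomposition and a PBW
basis. We give a short proof which uses no commutation formulas for
divided powers, no reduction to rank one and no shuffle algebras. It
identifies the integral form with the set of elements that act by
integral matrices on the generic tensor powers of one minuscule module.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

To reduce a divided power form modulo a prime, one first needs a basis
for it. Kostant \cite{Kos} found such a basis for semisimple Lie
algebras and Garland \cite{Gar} for affine Lie algebras. Quantum
versions are due to Lusztig \cite{Lus} and to Chari and Pressley
\cite{CP2}. These works rest on formulas that reorder products of
divided powers. The case of Yangians of classical type was settled
along the same lines by Chang, Hu and Hu \cite{CHH2}. Here we prove
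their theorem without reordering any product.

Let $Y=Y(\fg)$ be the Yangian of a classical simple Lie algebra, and
write $R=\mathbb Z[1/2]$ and $x^{(m)}=x^m/m!$. The form in question is
the $R$-subalgebra $\mathcal Y_R\subset Y$ generated by all
$e_{i,r}^{(m)}$ and $f_{i,r}^{(m)}$. Taken separately, these two
families generate $R$-subalgebras $\mathcal Y_R^>$ and
$\mathcal Y_R^<$. Let $\mathcal H_R$ be the $R$-algebra generated by
the $\binom{h_{i,0}}{b}$ and by the Cartan elements $P_{i,m}$ of
\cite{CHH2}, which are recalled in \eqref{eq:Q}. The main result of
that paper, \cite[Theorem~4.5]{CHH2}, says that the multiplication map
\[
\mathcal Y_R^<\otimes_R\mathcal H_R\otimes_R\mathcal Y_R^>
\longrightarrow\mathcal Y_R
\]
is bijective, and that the ordered monomials \eqref{eq:monomials} are an
$R$-basis of $\mathcal Y_R$. This is Theorem~\ref{thm:main} below.

The proof in \cite{CHH2}, which is the only one we know of, begins with
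an analogue of Garland's identity for $e_0^{(a)}f_1^{(b)}$ in
$Y(\mathfrak{sl}_2)$. Formal automorphisms, conjugation formulas for the
Cartan series and a nested induction then handle all products
$e_r^{(a)}f_s^{(b)}$, and a further induction passes to higher rank. The
bases of $\mathcal Y_R^>$ and $\mathcal Y_R^<$ are imported from
\cite[Theorem~3.8]{CHH1}, where they are obtained from a shuffle
realization and specialization maps constructed type by type.

We instead place $\mathcal Y_R$ and the $R$-span $M$ of the ordered
monomials inside a third object. Let $V$ be the vector representation,
or the spin representation in type $B$. The Yangian acts on
$V^{\otimes N}$ by explicit matrices of rational functions in $N$
variables. Let $\mathcal A$ be the set of elements whose matrices are
defined over $R$ for every $N$. This is obviously a ring, and a short
computation shows that it contains $\mathcal Y_R$ and $M$
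(Proposition~\ref{prop:integrality}). Taking leading terms twice gives
each nonzero $y\in Y$ a symbol $\sigma(y)$ in the commutative algebra
$S(\fg[t])$. If $\Gamma$ denotes the divided power algebra of
$\fg_R[t]$, then
\[
\sigma(\mathcal A)\subseteq\Gamma,
\qquad
\Gamma\subseteq\sigma(M),
\qquad
\Gamma\subseteq\sigma(\mathcal Y_R)
\]
by Propositions~\ref{prop:upper} and~\ref{prop:lower}. These inclusions
force $M=\mathcal A=\mathcal Y_R$.

Only two facts about Yangians are quoted, both over $\mathbb C$: the
usual PBW theorem, and the finite dimensionality of the fundamental
modules. No result of \cite{CHH1} or \cite{CHH2} is used. The bases of
the two halves and the description of $\gr\mathcal Y_R$
(Corollary~\ref{cor:graded}) come out as consequences. The method does
not produce the explicit rank one identity \cite[Theorem~3.3]{CHH2}, and
we do not revisit the applications in characteristic $p$ given in
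\cite[Sections~5--7]{CHH2}.

Several ingredients have earlier sources. The model for the equality
$\mathcal Y_R=\mathcal A$ is the identification of Kostant's form with
the distribution algebra of a Chevalley group scheme \cite{Kos},
\cite[II.1.12]{Jan}. In type $A$, Beilinson, Lusztig and MacPherson
\cite{BLM} realized the quantum group through its Schur algebra
quotients. Du and Fu \cite{DF} used an affine version of this
realization, together with explicit multiplication formulas, to show
that an integral triangular product in the quantum loop algebra of
$\mathfrak{gl}_n$ is a subalgebra. The corresponding quotients of
$Y(\mathfrak{gl}_n)$ are studied by Brundan and Ivanov \cite{BI}. Leading
terms on tensor products are a familiar tool for linear independence
over $\mathbb C$, as in \cite[Section~3]{BK} and in Drinfeld's argument
recorded in \cite[Appendix~A]{GTL1}. The action on $V^{\otimes N}$ is a
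special case of the Drinfeld tensor product of Gautam and Toledano
Laredo \cite{GTL3}, which is the Yangian version of a construction of
Hernandez \cite{Her}.

Section~\ref{sec:preliminaries} introduces the root vectors, the Cartan
elements and the ordered monomials. Section~\ref{sec:tensor} constructs
the action on $V^{\otimes N}$ and checks integrality of the generators.
Section~\ref{sec:pbw} compares symbols and proves the theorem.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Drinfeld's presentation and root vectors}
\label{subsec:roots}

Let $\fg$ be a complex simple Lie algebra of type $A_n$, $B_n$, $C_n$ or
$D_n$. We write $I=\{1,\ldots,n\}$ for the set of nodes, $(a_{ij})$ for
the Cartan matrix, $\alpha_i$ for the simple roots and $\Delta^+$ for
the positive roots. Fix a Chevalley basis containing the generators
$e_i,f_i,h_i$, and let $\fg_R$ be its $R$-span. Put $d_n=\frac12$ in type
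$B$, $d_n=2$ in type $C$, and $d_i=1$ in all other cases. Then
$\kappa_{ij}=d_ia_{ij}/2$ is symmetric in $i$ and $j$.

The Yangian $Y$ has generators $x^+_{i,r}=e_{i,r}$, $x^-_{i,r}=f_{i,r}$
and $h_{i,r}$, for $i\in I$ and $r\geq0$. In the normalization of
\cite{CHH2}, Drinfeld's relations \cite{D} read
\begin{equation}\label{eq:relations}
\begin{gathered}
{}[h_{i,r},h_{j,s}]=0,\qquad
[e_{i,r},f_{j,s}]=\delta_{ij}h_{i,r+s},\qquad
[h_{i,0},x^\pm_{j,s}]=\pm a_{ij}x^\pm_{j,s},\\
[h_{i,r+1},x^\pm_{j,s}]-[h_{i,r},x^\pm_{j,s+1}]
=\pm\kappa_{ij}(h_{i,r}x^\pm_{j,s}+x^\pm_{j,s}h_{i,r}),\\
[x^\pm_{i,r+1},x^\pm_{j,s}]-[x^\pm_{i,r},x^\pm_{j,s+1}]
=\pm\kappa_{ij}(x^\pm_{i,r}x^\pm_{j,s}+x^\pm_{j,s}x^\pm_{i,r}),
\end{gathered}
\end{equation}
and, for $i\ne j$ and $m=1-a_{ij}$,
\begin{equation}\label{eq:serre}
\sum_{w\in\mathfrak S_m}
(\ad x^\pm_{i,r_{w(1)}})\cdots(\ad x^\pm_{i,r_{w(m)}})\,x^\pm_{j,s}=0.
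\end{equation}
The $e_{i,r}$, the $f_{i,r}$ and the $h_{i,r}$ generate
$\mathbb C$-subalgebras $Y^>$, $Y^<$ and $Y^0$. Placing
$x^\pm_{i,r}$ and $h_{i,r}$ in degree $r$ defines the loop filtration
$(Y_{\leq d})_{d\geq0}$. The class of $y\in Y_{\leq d}$ modulo
$Y_{\leq d-1}$ is denoted by $\gr_dy$. We use the PBW theorem over
$\mathbb C$ in the following form, see \cite{Lev} and
\cite[Appendix~B]{FT}.

\begin{theorem*}[Levendorski\u\i]
There is an isomorphism of graded algebras $\gr Y\simeq U(\fg[t])$
taking the classes of $e_{i,r},f_{i,r},h_{i,r}$ to
$e_it^r,f_it^r,h_it^r$. The multiplication map
\begin{equation}\label{eq:complex-triangular}
Y^<\otimes Y^0\otimes Y^>\longrightarrow Y
\end{equation}
is bijective.
\end{theorem*}

For each $\beta\in\Delta^+$, choose a nonzero iterated commutator
$e_\beta\in\fg_\beta$ of the $e_i$, and a node $k(\beta)$ whose simple
root occurs in $\beta$ with coefficient one. Define $e_\beta(r)\in Y^>$
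by the same commutator, with $e_{k(\beta)}$ replaced by $e_{k(\beta),r}$
and every other $e_j$ by $e_{j,0}$. The Lyndon root vectors of
\cite[Section~2.2]{CHH1}, which are the ones used in \cite{CHH2}, are of
this form. For them $k(\beta)=n$ if $\beta$ is short in type $B$ or long
in type $C$, and otherwise $k(\beta)$ is the first letter of the
standard Lyndon word of $\beta$.

Let $\tau$ be the anti-automorphism of $Y$ that exchanges $e_{i,r}$ with
$f_{i,r}$ and fixes $h_{i,r}$. Put $f_\beta(r)=\tau(e_\beta(r))$ and
$f_\beta=f_\beta(0)\in\fg_{-\beta}$, and write
\[
\mathsf e_\beta(r)=e_\beta t^r,\qquad
\mathsf f_\beta(r)=f_\beta t^r,\qquad
\mathsf h_i(r)=h_it^r.
\]
These are the degree $r$ classes of $e_\beta(r)$, $f_\beta(r)$ and
$h_{i,r}$. A root string of $\fg$ has at most three elements, so the
nonzero structure constants $N_{\alpha,\beta}$ are $\pm1$ or $\pm2$.
Hence $e_\beta$ and $f_\beta$ are Chevalley basis vectors up to units of
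$R$, and the elements just displayed form an $R$-basis $\mathcal B$ of
$\fg_R[t]$.

We will twice use the identity, valid in any $\mathbb Q$-algebra,
\begin{equation}\label{eq:ad}
(\ad x)^{(k)}y=\sum_{j=0}^k(-1)^jx^{(k-j)}\,y\,x^{(j)}.
\end{equation}

\begin{lemma}\label{lem:root-vectors}
All divided powers of $e_\beta(r)$ lie in $\mathcal Y_R^>$, and those of
$f_\beta(r)$ lie in $\mathcal Y_R^<$.
\end{lemma}

\begin{proof}
We first recall why $e_\beta^{(m)}$ lies in the $R$-subalgebra of
$U(\mathfrak n^+)$ generated by the divided powers of the $e_i$. If
$\beta$ is not simple, choose $i$ with $k=\beta(h_i)>0$. Then $\beta$ and
the positive root $\gamma=\beta-k\alpha_i$ are the two ends of an
$\alpha_i$-string. So $\exp(s\ad e_i)e_\gamma$ is a polynomial of degree
$k$ in $s$, with leading coefficient in $R^\times e_\beta$. Taking its
$m$-th divided power gives
$(\ad e_i)^{(km)}e_\gamma^{(m)}\in R^\times e_\beta^{(m)}$. The claim
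follows from \eqref{eq:ad} by induction on the height.

By \eqref{eq:serre} with all $r_l$ equal, the substitution defining
$e_\beta(r)$ respects the Serre relations of $\mathfrak n^+$. It is
therefore a homomorphism $U(\mathfrak n^+)\to Y^>$, and so
$e_\beta(r)^{(m)}\in\mathcal Y_R^>$. Now apply $\tau$.
\end{proof}

\subsection{The Cartan series and the ordered monomials}
\label{subsec:cartan}

Let $H_i(u)=1+d_i\sum_{r\geq0}h_{i,r}u^{-r-1}$. As in \cite{CHH2}, the
series $Q_i(u)=\sum_{m\geq0}P_{i,m}u^{-m}$ is the solution with
$P_{i,0}=1$ of
\begin{equation}\label{eq:Q}
(1+d_i/u)^{h_{i,0}}Q_i(u+d_i)=H_i(u)Q_i(u).
\end{equation}
The solution exists and is unique, since \eqref{eq:Q} amounts to the
recursion
\[
mP_{i,m}=\sum_{j=0}^{m-1}
\left(d_i^{m-j}\binom{h_{i,0}-j}{m+1-j}-h_{i,m-j}\right)P_{i,j}.
\]
By induction $P_{i,m}\in Y_{\leq m}$, and the classes
$\Lambda_{i,m}=\gr_mP_{i,m}$ satisfy Newton's recursion
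\begin{equation}\label{eq:newton}
m\Lambda_{i,m}=-\sum_{j=0}^{m-1}\mathsf h_i(m-j)\Lambda_{i,j},
\qquad\Lambda_{i,0}=1.
\end{equation}
Thus they are Garland's elements, the coefficients of
$\exp(-\sum_{r\geq1}\mathsf h_i(r)z^r/r)$.

Fix any total order on $\Delta^+\times\mathbb Z_{\geq0}$. The
\emph{ordered monomials} are the finite products
\begin{equation}\label{eq:monomials}
\Bigl(\prod^{\leftarrow}_{\beta,r}f_\beta(r)^{(a_{\beta,r})}\Bigr)
\Bigl(\prod_{i}\binom{h_{i,0}}{b_i}\prod_{i,\,m\geq1}P_{i,m}^{c_{i,m}}\Bigr)
\Bigl(\prod^{\rightarrow}_{\beta,r}e_\beta(r)^{(a'_{\beta,r})}\Bigr),
\end{equation}
where the arrows indicate decreasing and increasing order. Their
leading terms in $U(\fg[t])$ are
\begin{equation}\label{eq:garland}
\Bigl(\prod^{\leftarrow}_{\beta,r}\mathsf f_\beta(r)^{(a_{\beta,r})}\Bigr)
\Bigl(\prod_{i}\binom{h_i}{b_i}\prod_{i,\,m\geq1}\Lambda_{i,m}^{c_{i,m}}\Bigr)
\Bigl(\prod^{\rightarrow}_{\beta,r}\mathsf e_\beta(r)^{(a'_{\beta,r})}\Bigr).
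\end{equation}
By \eqref{eq:newton}, the $\Lambda_{i,m}$ are obtained from the
$\mathsf h_i(m)$, $m\geq1$, by a triangular change of variables. Hence
the products \eqref{eq:garland} are a $\mathbb C$-basis of $U(\fg[t])$,
and the ordered monomials are a $\mathbb C$-basis of $Y$.

Let $M$ be the $R$-span of the ordered monomials, and let $M^<$ and
$M^>$ be the $R$-spans of their first and last factors. The middle
factors span $\mathcal H_R$, because the $\binom xb$ are a
$\mathbb Z$-basis of the ring of integer valued polynomials. So
multiplication gives an isomorphism
\begin{equation}\label{eq:M}
M^<\otimes_R\mathcal H_R\otimes_RM^>\xrightarrow{\;\sim\;}M.
\end{equation}

\section{Integrality on tensor powers}
\label{sec:tensor}

\subsection{A minuscule module}
\label{subsec:minuscule}

Let $V$ be the vector representation of $\fg$ in types $A$, $C$, $D$, and
the spin representation in type $B$. Its highest weight $\omega$ is
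minuscule: weight spaces are one dimensional, coroots take the values
$0,\pm1$ on the weights, and no dominant weight lies strictly below
$\omega$. Choose weight vectors $v_\mu$ that form a basis of a
$\fg_R$-stable $R$-lattice $V_R\subset V$. All matrices are taken in this
basis and its tensor powers.

\begin{lemma}\label{lem:retraction}
There is a linear map $\pi\colon\End V\to\fg$ that restricts to the
identity on $\fg$ and sends $\End_RV_R$ into $\fg_R$.
\end{lemma}

\begin{proof}
We must write each coordinate function of the Chevalley basis as an
$R$-linear combination of matrix entries. Given a root $\beta$, with
Chevalley vector $x_\beta$ and coroot $h_\beta$, choose a weight $\mu$
with $\mu(h_\beta)=-1$. Then $x_{-\beta}x_\beta v_\mu=v_\mu$. So the
$(\mu+\beta,\mu)$ entry is a unit of $R$ on $x_\beta$, and it vanishes on
the other basis vectors. The coordinates of the $h_i$ are the
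fundamental weights, while the diagonal entries are the weights of $V$.
The latter generate a subgroup of index at most two in the weight
lattice.
\end{proof}

An \emph{$i$-string} is a pair of weights $\{\mu,\mu-\alpha_i\}$ of $V$
with $\mu(h_i)=1$, or a single weight with $\mu(h_i)=0$. For fixed $i$,
these partition the weights.

\begin{lemma}\label{lem:minuscule}
The action of $\fg$ on $V$ extends to $Y$ in such a way that each
$i$-string has a parameter $c\in R$ with the following property: on the
weight vectors of the string, $e_{i,r},f_{i,r},h_{i,r}$ act as
$c^re_i,c^rf_i,c^rh_i$.
\end{lemma}

\begin{proof}
By Drinfeld's classification \cite{D}, \cite[Section~12.1]{CP1}, there is
a finite dimensional $Y$-module generated by a vector $v\neq0$ with
$e_{i,r}v=0$ and $h_{i,r}v=\delta_{r0}\,\omega(h_i)v$. It is the
fundamental module with Drinfeld polynomials $u^{\omega(h_i)}$. By
\eqref{eq:complex-triangular}, its weights are at most $\omega$, and
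$\omega$ has multiplicity one. As $\omega$ is minuscule, the underlying
$\fg$-module is $V$.

Put $T_i=h_{i,1}-\frac{d_i}2h_{i,0}^2$. Relations \eqref{eq:relations}
give the standard formula
\begin{equation}\label{eq:T}
[T_i,x^\pm_{j,r}]=\pm a_{ij}x^\pm_{j,r+1}.
\end{equation}
Write $T_iv_\mu=\theta_i(\mu)v_\mu$. On a $j$-string
$\{\mu,\mu-\alpha_j\}$, formula \eqref{eq:T} with $i=j$ shows that
$x^\pm_{j,r+1}=c\,x^\pm_{j,r}$, where
$2c=\theta_j(\mu)-\theta_j(\mu-\alpha_j)$. Then
$h_{j,r}=[e_{j,r},f_{j,0}]$ acts as $c^rh_j$. On a string with one
element all these operators vanish, and we take $c=0$.

It remains to see that $c\in R$. For a string $\{\mu,\mu-\alpha_j\}$, the
definition of $T_j$ and \eqref{eq:T} give
\[
c=\theta_j(\mu)+d_j/2,\qquad
\theta_i(\mu-\alpha_j)=\theta_i(\mu)-a_{ij}c.
\]
We have $\theta_i(\omega)\in R$ for all $i$, and every weight is reached
from $\omega$ by descending along strings. So all $\theta_i(\mu)$ and all
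parameters lie in $R$.
\end{proof}

\subsection{The action on tensor powers}
\label{subsec:tensor}

Consider, on a vector space over a field containing $\mathbb C$, an
assignment of the form
\begin{equation}\label{eq:ansatz}
x^\pm_{i,r}\longmapsto\sum_zz^rX^\pm_{i,z},
\qquad H_i(u)\longmapsto K_i(u).
\end{equation}
Here $z$ runs over finitely many scalars, and $K_i(u)$ is an operator
valued rational function with simple poles and $K_i(\infty)=1$, expanded
at infinity. The sequences $(z^r)_{r\geq0}$ for distinct $z$ are linearly
independent. Hence \eqref{eq:ansatz} respects \eqref{eq:relations} if and
only if the $K_i(u)$ commute with the $K_j(u')$ and
\begin{align}
(u-w\mp\kappa_{ij})K_i(u)X^\pm_{j,w}
&=(u-w\pm\kappa_{ij})X^\pm_{j,w}K_i(u),\label{eq:KX}\\
(z-w\mp\kappa_{ij})X^\pm_{i,z}X^\pm_{j,w}
&=(z-w\pm\kappa_{ij})X^\pm_{j,w}X^\pm_{i,z},\label{eq:XX}\\
d_i[X^+_{i,z},X^-_{j,w}]
&=\delta_{ij}\delta_{zw}\Res_{u=z}K_i(u).\label{eq:EF}
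\end{align}

The action on $V$ has this form, and from now on $X^\pm_{i,c}$ and
$K_i(u)$ refer to it. Thus $X^+_{i,c}$ and $X^-_{i,c}$ agree with $e_i$
and $f_i$ on the $i$-strings with parameter $c$ and vanish on the others.
If $\mu$ lies in an $i$-string with parameter $c$, then
\[
K_i(u)v_\mu=\Bigl(1+\frac{d_i\,\mu(h_i)}{u-c}\Bigr)v_\mu.
\]
Let $t_1,\ldots,t_N$ be indeterminates. For $z=t_a+c$ with
$1\leq a\leq N$ and $c\in R$, define operators on
$V^{\otimes N}\otimes\mathbb C(t_1,\ldots,t_N)$ by
\begin{align*}
\mathbf X^+_{i,z}&=K_i(z-t_1)\otimes\cdots\otimes K_i(z-t_{a-1})
\otimes X^+_{i,c}\otimes1\otimes\cdots\otimes1,\\
\mathbf X^-_{i,z}&=1\otimes\cdots\otimes1\otimes X^-_{i,c}\otimes
K_i(z-t_{a+1})\otimes\cdots\otimes K_i(z-t_N),\\
\mathbf K_i(u)&=K_i(u-t_1)\otimes\cdots\otimes K_i(u-t_N).
\end{align*}
These are the formulas for the Drinfeld tensor product of \cite{GTL3}.
We include the verification, which is short in our case. Its last step
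is the known fact that the Serre relations hold automatically in finite
dimension, cf.\ \cite[Section~2]{GTL2}.

\begin{proposition}\label{prop:tensor}
With the operators $\mathbf X^\pm_{i,z}$ and $\mathbf K_i(u)$, the
assignment \eqref{eq:ansatz} defines a representation $\rho_N$ of $Y$ for
every $N\geq0$. Here $\rho_0$ is the trivial representation.
\end{proposition}

\begin{proof}
The $\mathbf K_i(u)$ are diagonal and have simple poles. Let $z=t_a+c$
and $w=t_b+c'$. Relation \eqref{eq:KX} follows from the same relation in
the $b$-th factor. If $a=b$, so do \eqref{eq:XX} and \eqref{eq:EF},
because the other factors are diagonal and only the $a$-th factor of
$\mathbf K_i(u)$ can have a pole at $z$.

Suppose $a\neq b$, and put
$\gamma=(z-w+\kappa_{ij})/(z-w-\kappa_{ij})$. On $V$, relation
\eqref{eq:KX} gives
\begin{align*}
K_i(z-t_b)\,X^\pm_{j,c'}&=\gamma^{\pm1}X^\pm_{j,c'}\,K_i(z-t_b),\\
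X^\pm_{i,c}\,K_j(w-t_a)&=\gamma^{\pm1}K_j(w-t_a)\,X^\pm_{i,c}.
\end{align*}
Moving $\mathbf X^\pm_{i,z}$ past $\mathbf X^\pm_{j,w}$ involves exactly
one of these exchanges. The resulting factor $\gamma^{\pm1}$ is the one
required by \eqref{eq:XX}. Moving $\mathbf X^+_{i,z}$ past
$\mathbf X^-_{j,w}$ involves neither exchange if $a<b$. If $a>b$ it
involves both, with factors $\gamma^{-1}$ and $\gamma$. This proves
\eqref{eq:EF}, and hence \eqref{eq:relations}.

For \eqref{eq:serre}, let $g(u)=\sum_rg_ru^r\in\mathbb C[u]$ be nonzero,
so that $g(t_a+c)\neq0$. By \eqref{eq:EF}, the operators
\[
E=\sum_zg(z)\mathbf X^+_{i,z}=\sum_rg_r\,\rho_N(e_{i,r}),\qquad
F=\sum_zg(z)^{-1}\mathbf X^-_{i,z}
\]
form an $\mathfrak{sl}_2$-triple with $\rho_N(h_{i,0})$. For $j\neq i$,
the operator $\rho_N(e_{j,s})$ commutes with $F$ and has weight $a_{ij}$.
The adjoint action on operators is finite dimensional over
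$\mathbb C(t_1,\ldots,t_N)$, so $(\ad E)^{1-a_{ij}}\rho_N(e_{j,s})=0$.
Taking coefficients of monomials in the $g_r$ gives \eqref{eq:serre} for
the sign $+$. Exchanging $\mathbf X^+$ and $\mathbf X^-$ gives the other
sign.
\end{proof}

\subsection{Matrix entries of the generators}
\label{subsec:entries}

Let $\mathcal O_N$ be the ring obtained from $R[t_1,\ldots,t_N]$ by
inverting all $t_a-t_b+c$ with $a\neq b$ and $c\in R$. In particular
$\mathcal O_0=R$. Define the $R$-subalgebra
\[
\mathcal A=\{y\in Y\mid
\text{$\rho_N(y)$ has entries in $\mathcal O_N$ for all $N\geq0$}\}.
\]
We write $x^{[a]}$ for an operator $x$ on $V$ acting in the $a$-th tensor
factor.

\begin{proposition}\label{prop:integrality}
The algebra $\mathcal A$ contains $\mathcal Y_R$, $\mathcal H_R$ and $M$.
\end{proposition}

\begin{proof}
Fix $i$ and a basis vector $v=v_{\mu_1}\otimes\cdots\otimes v_{\mu_N}$.
Put $\epsilon_a=\mu_a(h_i)$ and $z_a=t_a+c_a$, where $c_a$ is the
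parameter of the $i$-string through $\mu_a$. Then
\begin{equation}\label{eq:action}
\begin{aligned}
e_{i,r}v&=\sum_az_a^r\prod_{b<a}
\Bigl(1+\frac{d_i\epsilon_b}{z_a-z_b}\Bigr)e_i^{[a]}v,\\
f_{i,r}v&=\sum_az_a^r\prod_{b>a}
\Bigl(1+\frac{d_i\epsilon_b}{z_a-z_b}\Bigr)f_i^{[a]}v.
\end{aligned}
\end{equation}
The vector $e_i^{[a]}v$ is zero unless $\epsilon_a=-1$. In that case
$e_i^{[a]}$ changes $\epsilon_a$ to $1$ and leaves $z_a$ unchanged. So
$e_{i,r}^mv$ is a sum over the sets $A$ of $m$ positions to be raised,
and over the orders $(a_1,\ldots,a_m)$ in which this is done. For $k<l$,
the pair $\{a_k,a_l\}$ contributes the factor
$1+d_i/(z_{a_l}-z_{a_k})$, whichever of the two positions is the
smaller. The remaining factors do not depend on the order. Therefore
\[
e_{i,r}^mv=\sum_{|A|=m}S_A\prod_{a\in A}
\biggl(z_a^r\prod_{b<a,\ b\notin A}
\Bigl(1+\frac{d_i\epsilon_b}{z_a-z_b}\Bigr)e_i^{[a]}\biggr)v,
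\]
where
\[
S_A=\sum_{(a_1,\ldots,a_m)}\ \prod_{k<l}
\Bigl(1+\frac{d_i}{z_{a_l}-z_{a_k}}\Bigr).
\]
It is well known that $S_A=m!$, cf.\ \cite[Lemma~6.22]{Tsy}. Indeed, the
product of $S_A$ with the Vandermonde determinant of the $z_a$, $a\in A$,
is an alternating polynomial of degree at most $\binom m2$. So $S_A$ is
constant, and its value is found by letting all differences tend to
infinity. Hence $e_{i,r}^{(m)}\in\mathcal A$. The same computation
applies to $f_{i,r}^{(m)}$, with $-d_i$ in place of $d_i$ in $S_A$.

Next, $h_{i,0}$ acts on $v$ by the integer $\sum_a\epsilon_a$, so
$\binom{h_{i,0}}b\in\mathcal A$. The series $H_i(u)$ acts on $v$ by
$\prod_a\bigl(1+d_i\epsilon_a/(u-z_a)\bigr)$. It follows that
\[
Q_i(u)v=\prod_{\epsilon_a=1}\Bigl(1-\frac{z_a}u\Bigr)
\prod_{\epsilon_a=-1}\Bigl(1-\frac{z_a+d_i}u\Bigr)^{-1}v,
\]
since this product satisfies \eqref{eq:Q} factor by factor and the
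solution is unique. Hence $P_{i,m}\in\mathcal A$. Finally,
$M\subseteq\mathcal A$ by Lemma~\ref{lem:root-vectors}.
\end{proof}

\section{The PBW theorem}
\label{sec:pbw}

\subsection{Symbols}
\label{subsec:symbols}

Let $y\in Y$ be nonzero, and let $d$ be minimal with $y\in Y_{\leq d}$.
Let $\ell$ be the degree of $\gr_dy$ for the usual filtration of
$U(\fg[t])$ by the number of factors. We call $(d,\ell)$ the
\emph{bidegree} of $y$, and the class of $\gr_dy$ in $S^\ell(\fg[t])$ its
\emph{symbol} $\sigma(y)$. The symbol is homogeneous of degree $d$ in
$t$. Since $S(\fg[t])$ is a domain, $\sigma(yy')=\sigma(y)\sigma(y')$.

For an $R$-submodule $L\subseteq Y$, let $\sigma(L)$ be the $R$-span of
the symbols of its nonzero elements. If $L$ is a subring, so is
$\sigma(L)$.

\begin{lemma}\label{lem:comparison}
If $L\subseteq L'$ are $R$-submodules of $Y$ with
$\sigma(L')\subseteq\sigma(L)$, then $L=L'$.
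\end{lemma}

\begin{proof}
Otherwise choose $y\in L'\setminus L$ of lexicographically smallest
bidegree. Write $\sigma(y)=\sum_kc_k\sigma(y_k)$ with $c_k\in R$ and
$y_k\in L$. By homogeneity we may assume that every $y_k$ has the same
bidegree as $y$. Then $y-\sum_kc_ky_k$ lies in $L'\setminus L$ and has
smaller bidegree, a contradiction.
\end{proof}

Let $\Gamma\subset S(\fg[t])$ be the $R$-span of the finite products
$\prod_{\xi\in\mathcal B}\xi^{(m_\xi)}$, where $\mathcal B$ is the basis
of $\fg_R[t]$ from Subsection~\ref{subsec:roots}.

\begin{proposition}\label{prop:upper}
We have $\sigma(\mathcal A)\subseteq\Gamma$.
\end{proposition}

\begin{proof}
The tensor product of $N$ evaluation representations is the homomorphism
\[
\ev_N\colon U(\fg[t])\longrightarrow
\End(V^{\otimes N})[t_1,\ldots,t_N]=\bigl((\End V)[t]\bigr)^{\otimes N}
\]
with $\ev_N(xt^r)=\sum_at_a^rx^{[a]}$. For every $y\in Y_{\leq d}$,
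\begin{equation}\label{eq:limit}
\lim_{s\to\infty}s^{-d}\rho_N(y)(st_1,\ldots,st_N)=\ev_N(\gr_dy).
\end{equation}
For $e_{i,r}$ and $f_{i,r}$ this is visible in \eqref{eq:action}. It then
holds for $h_{i,r}=[e_{i,r},f_{i,0}]$, and in general, by taking products
and sums.

Now let $y\in\mathcal A$ have bidegree $(d,\ell)$, and put
$\bar y=\gr_dy$. We claim that $\ev_N(\bar y)$ has entries in
$R[t_1,\ldots,t_N]$ for all $N$. An entry of $\rho_N(y)$ has the form
$g/q$, where $g\in R[t_1,\ldots,t_N]$ and $q$ is a product of $k$ factors
$t_a-t_b+c$. Let $q_0$ be the product of the corresponding $t_a-t_b$, and
let $\phi$ be the same entry of $\ev_N(\bar y)$. By \eqref{eq:limit},
$\phi q_0$ is the homogeneous part of $g$ of degree $d+k$. Exact division
by the monic polynomials $t_a-t_b$ keeps coefficients in $R$, which
proves the claim.

For $J\subseteq\{1,\ldots,\ell\}$, let $\ev_J$ be $\ev_{|J|}$ placed in
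the factors of $((\End V)[t])^{\otimes\ell}$ indexed by $J$, with the
identity in the other factors. Put
\[
D=\sum_J(-1)^{\ell-|J|}\ev_J.
\]
By the claim, $D(\bar y)\in((\End_RV_R)[t])^{\otimes\ell}$. On the other
hand, for $\xi_1,\ldots,\xi_k\in\fg[t]$, the operator
$\ev_J(\xi_1\cdots\xi_k)$ is a sum over all maps $\{1,\ldots,k\}\to J$,
which record the factor where each $\xi_j$ acts. By inclusion and
exclusion, $D$ retains exactly the maps onto $\{1,\ldots,\ell\}$. Thus $D$
kills products of fewer than $\ell$ elements of $\fg[t]$, and
\[
D(\xi_1\cdots\xi_\ell)
=\sum_{w\in\mathfrak S_\ell}\xi_{w(1)}\otimes\cdots\otimes\xi_{w(\ell)}.
\]
Write $\sigma(y)=\sum_{\mathbf m}c_{\mathbf m}
\prod_{\xi\in\mathcal B}\xi^{(m_\xi)}$ with $c_{\mathbf m}\in\mathbb C$.
Then $D(\bar y)=\sum_{\mathbf m}c_{\mathbf m}B_{\mathbf m}$, where
$B_{\mathbf m}$ is the sum of the distinct tensors of elements of
$\mathcal B$ in which each $\xi$ occurs $m_\xi$ times. Apply the map
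$\pi$ of Lemma~\ref{lem:retraction}, extended $\mathbb C[t]$-linearly, in
every factor. This shows that $\sum_{\mathbf m}c_{\mathbf m}B_{\mathbf m}$
lies in $\fg_R[t]^{\otimes\ell}$, so all $c_{\mathbf m}$ lie in $R$.
\end{proof}

\begin{proposition}\label{prop:lower}
We have $\Gamma\subseteq\sigma(\mathcal Y_R)$ and
$\Gamma\subseteq\sigma(M)$.
\end{proposition}

\begin{proof}
The symbols of $e_\beta(r)^{(m)}$ and $f_\beta(r)^{(m)}$ are
$\mathsf e_\beta(r)^{(m)}$ and $\mathsf f_\beta(r)^{(m)}$, and symbols are
multiplicative. By Lemma~\ref{lem:root-vectors} and \eqref{eq:M}, it is
therefore enough to show that $\mathsf h_i(r)^{(m)}$ lies in both
$\sigma(\mathcal Y_R)$ and $\sigma(\mathcal H_R)$.

Abbreviate $e_it^r,f_it^r,h_it^r$ to $\mathsf e,\mathsf f,\mathsf h$. By
\eqref{eq:ad}, the element $\sum_{k=0}^{2m}(\ad e_{i,0})^{(k)}f_{i,r}^{(m)}$
belongs to $\mathcal Y_R$. Its class of degree $rm$ in $U(\fg[t])$ is
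\[
\exp(\ad e_i)\,\mathsf f^{(m)}=(\mathsf f+\mathsf h-\mathsf e)^{(m)}.
\]
So the commutative ring $\sigma(\mathcal Y_R)$ contains all divided powers
of $\mathsf f+\mathsf h-\mathsf e$, of $\mathsf e$ and of $\mathsf f$. It
therefore contains
\[
\mathsf h^{(m)}=\sum_{a+b+c=m}
(\mathsf f+\mathsf h-\mathsf e)^{(a)}\,\mathsf e^{(b)}\,(-\mathsf f)^{(c)}.
\]

We turn to $\mathcal H_R$. The symbol of $\binom{h_{i,0}}m$ is
$\mathsf h_i(0)^{(m)}$. For $r\geq1$ we use the standard interpretation
of Garland's elements as symmetric functions. Identify $\mathsf h_i(k)$,
$k\geq1$, with the power sum $p_k$ in variables $y_1,y_2,\ldots$. By
\eqref{eq:newton}, $(-1)^k\Lambda_{i,k}$ becomes the $k$-th elementary
symmetric function. The $m$-th elementary symmetric function $\eta$ of
$y_1^r,y_2^r,\ldots$ has integer coefficients, so it is an integer
polynomial in the $\Lambda_{i,k}$, homogeneous of degree $rm$ when
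$\Lambda_{i,k}$ has degree $k$. The same polynomial in the $P_{i,k}$ is an
element of $\mathcal H_R$ whose class of degree $rm$ is $\eta$. By
Newton's identities, $\eta$ equals $p_r^m/m!$ plus a linear combination of
products of fewer than $m$ power sums. So this element has symbol
$\mathsf h_i(r)^{(m)}$.
\end{proof}

\subsection{The basis and the triangular decomposition}
\label{subsec:main}

\begin{theorem}\label{thm:main}
The ordered monomials \eqref{eq:monomials} are an $R$-basis of
$\mathcal Y_R$. Their first, middle and last factors give $R$-bases of
$\mathcal Y_R^<$, $\mathcal H_R$ and $\mathcal Y_R^>$, and multiplication
is an isomorphism
\[
\mathcal Y_R^<\otimes_R\mathcal H_R\otimes_R\mathcal Y_R^>
\xrightarrow{\;\sim\;}\mathcal Y_R.
\]
Moreover, $\mathcal Y_R=\mathcal A$.
\end{theorem}

\begin{proof}
Let $L$ be either $\mathcal Y_R$ or $M$. Then $L\subseteq\mathcal A$ by
Proposition~\ref{prop:integrality}, and
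$\sigma(\mathcal A)\subseteq\Gamma\subseteq\sigma(L)$ by
Propositions~\ref{prop:upper} and~\ref{prop:lower}.
Lemma~\ref{lem:comparison} gives $\mathcal Y_R=\mathcal A=M$. The ordered
monomials are linearly independent over $\mathbb C$, so they are an
$R$-basis of $\mathcal Y_R$.

Since they span $Y$ over $\mathbb C$ and \eqref{eq:complex-triangular} is
bijective, their last factors span $Y^>$ over $\mathbb C$. Hence
$M\cap Y^>=M^>$. With Lemma~\ref{lem:root-vectors}, this gives
\[
M^>\subseteq\mathcal Y_R^>\subseteq\mathcal Y_R\cap Y^>=M^>.
\]
In the same way $\mathcal Y_R^<=M^<$. The triangular decomposition is now
\eqref{eq:M}.
\end{proof}

\begin{remark*}
The type of $\fg$ entered only through the following properties. The
$d_i$ lie in $R$, root strings have at most three elements, every positive
root has a coefficient equal to one, and the weights of some minuscule
module generate a subgroup of index at most two in the weight lattice.
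These also hold in types $E_6$ and $E_7$, with all $d_i=1$. Indeed, a
minuscule weight generates the weight lattice modulo the root lattice.
The coefficient of the corresponding node in a positive root is $0$ or
$1$, and the roots with coefficient $0$ form a subsystem of type $D_5$ or
$E_6$, respectively. So Theorem~\ref{thm:main} holds in these two types as
well.
\end{remark*}

\subsection{Comparison with Garland's form}
\label{subsec:garland}

Let $U_R(\fg[t])$ be the $R$-span of the intersection of $U(\fg[t])$ with
Garland's integral form of $U(\fg[t,t^{-1}])$. By Garland's PBW theorem
\cite[Theorem~5.8]{Gar}, see also \cite[Section~1.3]{BMM}, it has the
products \eqref{eq:garland} as an $R$-basis. This result was not needed
above. It serves only to recognize the associated graded algebra, and so
to recover \cite[Proposition~4.6]{CHH2}.

\begin{corollary}\label{cor:graded}
For the loop filtration, $\gr\mathcal Y_R=U_R(\fg[t])$.
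\end{corollary}

\begin{proof}
The leading terms \eqref{eq:garland} of the ordered monomials are linearly
independent, so they cannot cancel in a linear combination. By
Theorem~\ref{thm:main}, $\mathcal Y_R\cap Y_{\leq d}$ is therefore spanned
over $R$ by the ordered monomials of degree at most $d$. Hence
$\gr\mathcal Y_R$ is the $R$-span of the products \eqref{eq:garland}.
\end{proof}

\end{document}
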